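\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hol}{H^{1,\mathrm{loc}}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ui}{u^{\mathrm{inc}}}
\newcommand{\ut}{u^{\mathrm{tot}}}
\newcommand{\ci}{\chi^{\mathrm{inc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Integral Equation Methods for Multifractal Obstacles:\\ a Short Proof by Poincar\'e's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

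\begin{document}
\maketitle

\begin{quote}
\small Chandler-Wilde, Claret, Hewett, Rozanova-Pierrat and Sadeghi (arXiv:2605.19540) have recast sound-soft scattering by a compact obstacle as an integral equation with respect to a Radon measure. They characterise the measures for which the piecewise-constant Galerkin method converges, show that these include sums of Hausdorff measures on finite unions of $d$-sets, and obtain rates for certain disjoint unions of self-similar sets. We give a short, elementary proof of these results. The integral equation is obtained by mollifying the kernel. For unions of $d$-sets, convergence and rates both follow from one Poincar\'e inequality for functions with mean zero on every mesh element. This inequality replaces the fine potential theory, wavelets and interpolation theory behind the original proof. It also gives more: an algebraic rate holds for every finite union of $d$-sets in $\R^n$ with dimensions greater than $n-2$, on arbitrary meshes.
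\end{quote}

\tableofcontents

\section{Introduction}

This paper concerns scattering by a compact obstacle whose dimension may change from place to place. Let $n\geq2$ and $k>0$, and let $O\subset\R^n$ be a non-empty compact set with connected complement $\Omega$. Given $\ui\in\Hol(\R^n)$ solving the Helmholtz equation near $O$, the \emph{sound-soft scattering problem} asks for $u\in\Hol(\Omega)$ that satisfies the Sommerfeld radiation condition and
\begin{equation}\label{eq:scat}
\Delta u+k^2u=0\quad\mbox{in }\Omega,\qquad \ut:=u+\ui\in\Hol_0(\Omega).
\end{equation}

Caetano et al.\ \cite{CCCGHM} fix a compact set $\Gamma$ with $\partial O\subset\Gamma\subset O$ and look for $u$ in the form
\[
u=\cA\phi:=\Phi*\phi,\qquad \Phi(x):=\frac{\ri}{4}\Big(\frac{k}{2\pi|x|}\Big)^{(n-2)/2}H^{(1)}_{(n-2)/2}(k|x|),
\]
with $\phi\in H^{-1}(\R^n)$ supported in $\Gamma$. The boundary condition becomes an operator equation for $\phi$, equation \eqref{eq:op} below. They interpret it as an integral equation when $\Gamma$ is a $d$-set.

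Chandler-Wilde et al.\ \cite{source} extend this to the case that $\Gamma$ is the support of a Radon measure $\mu$ for which the trace operator $T:H^1(\R^n)\to L^2(\mu)$ is bounded. Our purpose is to give a simpler proof of their main results. For every such $\mu$ we show that:
\begin{enumerate}
\item[(i)] the potential of a density in $L^2(\mu)$ is an integral against $\mu$ (Theorem \ref{thm:int}(i));
\item[(ii)] the same integral gives the trace of the potential, which is the left-hand side of the operator equation (Theorem \ref{thm:int}(ii));
\item[(iii)] the Galerkin matrix entries are double integrals against $\mu$ (Theorem \ref{thm:int}(iii));
\item[(iv)] if $k^2$ is not a Dirichlet eigenvalue of $O\setminus\Gamma$, the piecewise-constant Galerkin method converges exactly when $\ker T$ is the closure of $C_0^\infty(\R^n\setminus\Gamma)$ (Theorem \ref{thm:GM}).
\end{enumerate}
The principal example in \cite{source} is
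\begin{equation}\label{eq:sum}
\Gamma=\bigcup_{j=1}^J\Gamma_j,\qquad \mu=\sum_{j=1}^J\mu_j,\qquad \mu_j:=a_j\cH^{d_j}|_{\Gamma_j},
\end{equation}
where $a_j>0$, $n-2<d_j\leq n$, and $\Gamma_j$ is a compact $d_j$-set. In this case we prove that $T$ is bounded and has the kernel required in (iv) (Theorem \ref{thm:ker}), and that the method converges at an algebraic rate (Theorem \ref{thm:rate}).

Most of the difficulty lies in the case \eqref{eq:sum}, for which \cite{source} draws on three separate theories. Boundedness of $T$ comes from Jonsson's trace theorem \cite{Jonsson}. The kernel is identified by combining spectral synthesis with a theorem of Hinz et al.\ \cite{Hinz}, proved using fine continuity, thin sets and capacitary inequalities. The rates depend on wavelet approximation and interpolation scales on self-similar sets, and on Shneiberg's theorem on the stability of invertibility, through \cite{CCCGHM,CCGHM,CCH}.

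We use instead a single inequality, Lemma \ref{lem:key}. It says that, if $v$ has $\mu$-mean zero on each element of a mesh of width $h$, then $v$ can be cut off at distance $h$ from $\Gamma$ at bounded cost in $H^1$. Letting $h\to0$ identifies $\ker T$. Integrating over $h$ shows that the total field has little energy near $\Gamma$, and the same cut-off turns this into a rate. Several hypotheses disappear as a result. The sets $\Gamma_j$ need not be disjoint or self-similar, the mesh is arbitrary, and no wavenumbers have to be excluded on account of the individual $\Gamma_j$. Separately, our proof of (ii) and (iii) does not need the condition on singular integrals in \cite[Assumption~3.10]{source}.

Let us record where the ideas come from. Proposition \ref{prop:op} is essentially \cite[Lem.~3.3, Thm.~3.4]{CCCGHM}, extended to all $n$ in \cite{CS}. The argument for (iv) is the duality argument of \cite{source} and \cite[\S5]{Hinz}, without the intermediate trace spaces, together with the standard theory of projection methods \cite[Ch.~13]{Kress}. Trace inequalities like Lemma \ref{lem:trace} are classical \cite{AH,Mazya}, as is the mollification of superharmonic kernels. The cut-off is modelled on the textbook treatment of functions with zero trace on a smooth boundary \cite[\S5.5]{Evans}. For Lebesgue measure on an open set, arbitrary meshes are handled by a covering argument in \cite[Prop.~3.25]{CCH} and \cite{Hewett}; this is the closest precedent we know for Lemma \ref{lem:key}. Lemma \ref{lem:decay} is a boundary decay estimate of the kind that Davies \cite{Davies} derives from Hardy's inequality. Our proof of it borrows Wannebo's device of weighting by a small power of the distance \cite{Wannebo} (see also \cite[\S5]{KLT}). All these steps are proved below. Beyond basic real and functional analysis, we take on trust only the facts listed in the appendix.

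The operator equation is set up in \S\ref{sec:op}. In \S\ref{sec:ie} we study $T$ and prove (i)--(iii). In \S\ref{sec:GM} we prove (iv) and the rates.

{\bf Notations.} We write $H^s$ for $H^s(\R^n)$, with norm $\|\cdot\|_s$ and inner product $(\cdot,\cdot)_s$, and $\langle\cdot,\cdot\rangle$ for the \emph{bilinear} pairing on $H^{-1}\times H^1$. Balls $B_r(x)$ are closed, $v_B$ is the Lebesgue mean of $v$ over $B$, and $\delta(x):=\dist(x,\Gamma)$. Integrals with no measure shown are Lebesgue integrals. We fix a real $\chi\in C_0^\infty(\R^n)$ equal to $1$ near $O$, and set $h_*:=\max(1,\diam\supp\chi)$. Positive constants $c$ and $C$ may depend on $n$, $k$, $O$, $\Gamma$, $\mu$ and $\chi$, but not on the mesh or the data.

\section{The operator equation}\label{sec:op}

Let
\[
V:=\{\psi\in H^{-1}:\supp\psi\subset\Gamma\},\qquad W:=\overline{C_0^\infty(\R^n\setminus\Gamma)}^{\,H^1}.
\]
By the definition of support, $V$ is the annihilator of $W$. Hence, by the Hahn--Banach theorem, $W$ is the annihilator of $V$. Truncation and mollification show that $W$ contains every $v\in H^1$ that vanishes near $\Gamma$. So $W$ is preserved by multiplication by bounded Lipschitz functions. Also, for $\psi\in V$, the pairing $\langle\psi,v\rangle$ depends only on $v$ near $\Gamma$, and makes sense for $v\in\Hol(\R^n)$.

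Given $g\in H^1$, the \emph{operator equation} is the problem of finding $\phi\in V$ with
\begin{equation}\label{eq:op}
a(\phi,\psi):=\langle\psi,\cA\phi\rangle=\langle\psi,g\rangle,\qquad\psi\in V.
\end{equation}
Replacing $\psi$ by $\bar\psi$ gives the sesquilinear version in \cite{source}. The form $a$ is bounded and symmetric, because $\langle\psi,\chi\cA(\chi\phi)\rangle$ is bounded on $H^{-1}\times H^{-1}$ and, $\Phi$ being even, symmetric on test functions. Equation \eqref{eq:op} says precisely that
\begin{equation}\label{eq:w}
w:=\chi(\cA\phi-g)\in W.
\end{equation}

The complement of $\Gamma$ is the disjoint union of the open sets $\Omega$ and $\Omega_-:=O\setminus\Gamma$. Thus an element of $W$ restricts to elements of $H_0^1(\Omega)$ and $H_0^1(\Omega_-)$, and vanishes a.e.\ on $\Gamma$. For the scattering problem we take $g=-\ci\ui$, where $\ci\in C_0^\infty(\R^n)$ equals $1$ near $O$ and is supported where $\ui$ solves the Helmholtz equation. Then $g\in C_0^\infty(\R^n)$, and \eqref{eq:w} implies that $\cA\phi|_\Omega$ solves \eqref{eq:scat}.

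Let $\Sigma$ be the set of Dirichlet eigenvalues of $-\Delta$ in $\Omega_-$, which is empty if $\Gamma=O$.

\begin{proposition}\label{prop:op}
There is a compact operator $K$ on $V$ such that $a(\phi,\bar\psi)=((I+K)\phi,\psi)_{-1}$ for $\phi,\psi\in V$. If $k^2\notin\Sigma$, then $I+K$ is invertible, so \eqref{eq:op} has a unique solution, and $\|\phi\|_{-1}\leq C\|g\|_1$. If also $g\in H^2$, then the function \eqref{eq:w} satisfies
\begin{equation}\label{eq:F}
-\Delta w=\phi+F\quad\mbox{in }\R^n,\qquad\mbox{with}\quad\|F\|_0\leq C\|g\|_2.
\end{equation}
\end{proposition}
\begin{proof}
For $\phi\in V$, (S1) of the appendix and the product rule give
\[
(1-\Delta)(\chi\cA\phi)=\phi+R\phi,\qquad R\phi:=\big((1+k^2)\chi-\Delta\chi\big)\cA\phi-2\nabla\chi\cdot\nabla\cA\phi.
\]
Hence $a(\phi,\bar\psi)=(\phi+R\phi,\psi)_{-1}$. The operator $R$ is bounded from $V$ to $L^2(\supp\chi)$, so compact from $V$ to $H^{-1}$ by Rellich's theorem. Let $K$ be $R$ followed by orthogonal projection onto $V$.

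If $(I+K)\phi=0$, then $\chi\cA\phi\in W$. Thus $\cA\phi$ vanishes a.e.\ on $\Gamma$, on $\Omega$ by (S2), and on $\Omega_-$ if $k^2\notin\Sigma$. In that case $\phi=-(\Delta+k^2)\cA\phi=0$, and the Fredholm alternative applies. Finally, \eqref{eq:F} holds with $F:=R\phi-\chi\cA\phi+\Delta(\chi g)$.
\end{proof}

\begin{remark}[The density is a normal derivative]
Let $k^2\notin\Sigma$ and $g=-\ci\ui$. Near $O$ we have $w=\cA\phi+\ui$ and $F=k^2w$. So $w|_{\Omega_-}\in H^1_0(\Omega_-)$ solves the Helmholtz equation and must vanish. Hence $w$, $\nabla w$ and $F$ vanish a.e.\ on $O$, while $F=-\Delta w$ in $\Omega$, and \eqref{eq:F} reads
\[
\langle\phi,v\rangle=\int_\Omega(\nabla w\cdot\nabla v+v\Delta w),\qquad v\in H^1.
\]
As $w=\ut$ near $\partial\Omega$, this is the Green identity that defines the weak normal derivative of $\ut$. This recovers \cite[Thm.~2.10]{source}.
\end{remark}

\section{From the operator equation to an integral equation}\label{sec:ie}

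From now on $\mu$ is a Radon measure with support $\Gamma$. We treat the boundedness of the trace in \S\ref{sec:tr} and its kernel in \S\ref{sec:ker}. The integral representations in \S\ref{sec:int} use only Assumption \ref{ass:T}.

\subsection{The trace operator}\label{sec:tr}

\begin{assumption}\label{ass:T}
$\|v\|_{L^2(\mu)}\leq C\|v\|_1$ for all $v\in C_0^\infty(\R^n)$.
\end{assumption}

Under this assumption, restriction to $\Gamma$ extends to a bounded operator $T:H^1\to L^2(\mu)$. Clearly $W\subset\ker T$, so we may set $Tv:=T(\chi v)$ for $v\in\Hol(\R^n)$. For $f\in L^2(\mu)$ the measure $f\mu$ belongs to $V$, with
\begin{equation}\label{eq:adj}
\langle f\mu,v\rangle=\int f\,Tv\rd\mu,\qquad v\in H^1.
\end{equation}
In other words, $f\mapsto f\mu$ is the transpose $T^*$ of $T$.

\begin{lemma}\label{lem:trace}
Let $\nu$ be a compactly supported, upper $d$-regular Radon measure, with $n-2<d\leq n$. Then, for every ball $B$ of radius $r>0$,
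\begin{equation}\label{eq:tp}
\int_B|v-v_B|^2\rd\nu\leq Cr^{d+2-n}\int_B|\nabla v|^2,\qquad v\in C_0^\infty(\R^n),
\end{equation}
where $C$ depends only on $n$, $d$ and $\nu$. Further, $\nu$ satisfies Assumption \ref{ass:T}, and
\begin{equation}\label{eq:Kato}
\sup_{x\in\R^n}\int_{B_r(x)}|\Phi(x-y)|\rd\nu(y)\to0\quad\mbox{as }r\to0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\sigma\in(n-2,d)$. Summing over dyadic annuli gives
\begin{equation}\label{eq:ann}
\int_{B_r(y)}|x-y|^{-\sigma}\rd\nu(x)\leq Cr^{d-\sigma},\qquad y\in\R^n,\ r>0.
\end{equation}
This implies \eqref{eq:Kato}, since $|\Phi(z)|\leq C|z|^{-\sigma}$ near $0$. For $x\in B$, (S3) and the Cauchy--Schwarz inequality give
\[
|v(x)-v_B|^2\leq C\int_B|x-y|^{\sigma+2-2n}\rd y\int_B\frac{|\nabla v(y)|^2}{|x-y|^\sigma}\rd y\leq Cr^{\sigma+2-n}\int_B\frac{|\nabla v(y)|^2}{|x-y|^\sigma}\rd y.
\]
Integrating over $B$ against $\nu$ and using \eqref{eq:ann}, with radius $2r$, proves \eqref{eq:tp}. For Assumption \ref{ass:T}, take $B\supset\supp\nu$ and note that $|v_B|\leq C\|v\|_0$.
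\end{proof}

\subsection{The kernel of the trace on a union of $d$-sets}\label{sec:ker}

A \emph{mesh} $\tau$ is a finite family of $\mu$-measurable subsets of $\Gamma$ of positive measure, called \emph{elements}, that partition $\Gamma$ up to $\mu$-null sets. Its \emph{width} $h_\tau$ is the largest diameter of an element. Intersecting $\Gamma$ with a grid of cubes and discarding null pieces gives meshes of arbitrarily small width. Under Assumption \ref{ass:T}, let
\[
Z_\tau:=\Big\{v\in H^1:\int_ETv\rd\mu=0\mbox{ for every }E\in\tau\Big\}\supset\ker T.
\]

Now suppose that $\Gamma$ and $\mu$ are given by \eqref{eq:sum}, and put $m:=2J+1$. Lemma \ref{lem:trace} applies to each $\mu_j$, so $\mu$ satisfies Assumption \ref{ass:T}. By density, \eqref{eq:tp} holds for $\nu=\mu_j$, $d=d_j$ and all $v\in H^1$, with $Tv-v_B$ on the left. The following is our main tool.

\begin{lemma}\label{lem:key}
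Suppose that \eqref{eq:sum} holds, $h_\tau\leq h\leq h_*$, and $v\in Z_\tau$. Then
\begin{equation}\label{eq:key}
\int_{\{\delta\leq2h\}}|v|^2\leq Ch^2\int_{\{\delta\leq mh\}}|\nabla v|^2.
\end{equation}
In particular, if $v\in\ker T$, then \eqref{eq:key} holds for every $h\in(0,h_*]$.
\end{lemma}
\begin{proof}
Fix $z\in\Gamma$. We first choose a ball about $z$ that no $\Gamma_j$ merely grazes. At most $J-1$ of the numbers $\dist(z,\Gamma_j)$ are non-zero. So, for one of the $J$ radii $r\in\{3h,5h,\ldots,mh\}$, none of them lies in $(r-2h,r]$. Let $B:=B_r(z)$ and $\cI:=\{j:\Gamma_j\cap B\neq\emptyset\}$. For each $j\in\cI$ there is then $y_j\in\Gamma_j$ with $B_{2h}(y_j)\subset B$.

Let $S$ be the union of the elements contained in $B$. It includes every element that meets one of the balls $B_h(y_j)$, so
\[
\mu(S)\geq\sum_{j\in\cI}\mu_j(B_h(y_j))\geq c\sum_{j\in\cI}h^{d_j}.
\]
On the other hand $\int_STv\rd\mu=0$, so \eqref{eq:tp} gives
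\[
\mu(S)|v_B|^2\leq\int_S|Tv-v_B|^2\rd\mu\leq C\Big(\sum_{j\in\cI}h^{d_j}\Big)h^{2-n}\int_B|\nabla v|^2.
\]
The sums cancel, leaving $h^n|v_B|^2\leq Ch^2\int_B|\nabla v|^2$. With Poincar\'e's inequality on $B$, this yields
\[
\int_{B_{3h}(z)}|v|^2\leq Ch^2\int_{B_{mh}(z)}|\nabla v|^2.
\]
Now sum over $z$ in a maximal $h$-separated subset of $\Gamma$. The balls on the left cover $\{\delta\leq2h\}$. Those on the right lie in $\{\delta\leq mh\}$, and their overlap is bounded in terms of $n$ and $m$.
\end{proof}

The cut-off $\eta_h:=\min(1,\max(0,2-\delta/h))$ equals $1$ near $\Gamma$, vanishes where $\delta\geq2h$, and has $|\nabla\eta_h|\leq1/h$. Thus
\begin{equation}\label{eq:loc}
\langle\psi,v\rangle=\langle\psi,\eta_hv\rangle,\qquad\psi\in V,\ v\in H^1.
\end{equation}
For $v$ and $h$ as in Lemma \ref{lem:key}, the product rule and \eqref{eq:key} give
\begin{equation}\label{eq:cut}
\|\eta_hv\|_0\leq Ch\|v\|_1,\qquad\|\eta_hv\|_1\leq C\|v\|_1.
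\end{equation}

\begin{theorem}\label{thm:ker}
If \eqref{eq:sum} holds, then $\mu$ satisfies Assumption \ref{ass:T} and \eqref{eq:Kato}, and $\ker T=W$.
\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:trace}, only $\ker T\subset W$ remains to be shown. If $v\in\ker T$, then \eqref{eq:cut} implies that $\eta_hv\to0$ weakly in $H^1$ as $h\to0$. By \eqref{eq:loc}, $\langle\psi,v\rangle=0$ for all $\psi\in V$, so $v\in W$.
\end{proof}

\subsection{The integral representations}\label{sec:int}

We return to a general measure. The next theorem contains \cite[Lem.~3.9, Thm.~3.12, Prop.~4.3]{source}. Condition \eqref{eq:Kato}, which is equivalent to Assumption 3.10 there, is needed only for continuity of the potential.

\begin{theorem}\label{thm:int}
Suppose that Assumption \ref{ass:T} holds. Let $f,f'\in L^2(\mu)$, and put
\[
U(x):=\int\Phi(x-y)f(y)\rd\mu(y).
\]
\begin{enumerate}
\item[(i)] $U$ represents $\cA(f\mu)\in\Hol(\R^n)$. The two agree a.e.\ in $\R^n$ and everywhere off $\Gamma$.
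\item[(ii)] The integral converges absolutely for $\mu$-a.e.\ $x$, and $T\cA(f\mu)=U$ $\mu$-a.e. If $f\in L^\infty(\mu)$ and $\mu$ satisfies \eqref{eq:Kato}, then $U$ is continuous on $\R^n$.
\item[(iii)] For $g=-\ci\ui$, and with absolutely convergent integrals,
\[
a(f\mu,f'\mu)=\iint\Phi(x-y)f(y)f'(x)\rd\mu(y)\rd\mu(x),\qquad\langle f'\mu,g\rangle=-\int\ui f'\rd\mu.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Phi$ is locally integrable and $f\mu$ is a finite measure with compact support, Fubini's theorem gives $U=\Phi*(f\mu)$ as distributions. Both sides are continuous off $\Gamma$. This is (i).

Fix a ball $D\supset\Gamma$, of diameter $L$. Let $N(z):=|z|^{2-n}$ if $n\geq3$, and $N(z):=\log((L+2)/|z|)$ if $n=2$, with $N(0):=\infty$. Then $N$ is superharmonic and is comparable to $|\Phi|$ near $0$, so $|\Phi|\leq CN$ on $B_{L+1}(0)$. Let a subscript $\varepsilon\in(0,1)$ denote convolution with a non-negative radial mollifier supported in $B_\varepsilon(0)$. By the mean value inequality,
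\begin{equation}\label{eq:dom}
|\Phi_\varepsilon|\leq CN_\varepsilon\leq CN\quad\mbox{on }B_L(0).
\end{equation}
As $\varepsilon\to0$, $N_\varepsilon\to N$ everywhere, and $\Phi_\varepsilon\to\Phi$ locally uniformly off $0$.

For $G=\Phi$ or $G=N$, the function $G*(f\mu)$ lies in $\Hol(\R^n)$ by (S1), so its mollifications converge to it in that space. Taking traces,
\begin{equation}\label{eq:moll}
\int G_\varepsilon(\cdot-y)f(y)\rd\mu(y)\to T\big(G*(f\mu)\big)\quad\mbox{in }L^2(\mu).
\end{equation}
Apply this first to $N$ and $|f|$. Fatou's lemma, along a $\mu$-a.e.\ convergent subsequence, shows that
\begin{equation}\label{eq:maj}
\int N(\cdot-y)|f(y)|\rd\mu(y)\in L^2(\mu).
\end{equation}
At any $x\in\Gamma$ where this integral is finite, $|f|\mu$ has no atom, and \eqref{eq:dom} and dominated convergence give $\int\Phi_\varepsilon(x-y)f(y)\rd\mu(y)\to U(x)$. Comparison with \eqref{eq:moll} for $G=\Phi$ proves that $T\cA(f\mu)=U$ $\mu$-a.e.

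If $f$ is bounded and \eqref{eq:Kato} holds, this last convergence is uniform for $x\in D$. Indeed, the contribution of $B_r(x)$ is uniformly small for small $r$, by \eqref{eq:dom}, and $\Phi_\varepsilon(z)\to\Phi(z)$ uniformly for $r\leq|z|\leq L$. As $D$ is arbitrary, $U$ is continuous. This completes (ii).

Part (iii) follows from (ii), \eqref{eq:adj} and \eqref{eq:maj}.
\end{proof}

\begin{remark}[The equation in trace spaces]
Give $\mathbb H:=T(H^1)$ the quotient norm. If $\ker T=W$, then $T$ identifies $H^1/W$ isometrically with $\mathbb H$, so $T^*$ identifies $\mathbb H^*$ isometrically with $V$. Setting $\phi=T^*f$ turns \eqref{eq:op} into the equivalent equation $T\cA T^*f=Tg$ for $f\in\mathbb H^*$, as in \cite[Cor.~3.8]{source}. By Theorem \ref{thm:int}(ii), its operator acts on $L^2(\mu)$ as the integral operator with kernel $\Phi(x-y)$. The same identification for the quasi-everywhere trace, whose kernel is $W$ by (S4), gives the equation of \cite[Thm.~2.8]{source}.
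\end{remark}

\section{Galerkin methods}\label{sec:GM}

\subsection{The criterion for convergence}

Suppose that Assumption \ref{ass:T} holds. For a mesh $\tau$, let $V_\tau\subset V$ be the span of the measures $\mathbf 1_E\mu$, $E\in\tau$. The \emph{Galerkin method} seeks $\phi_\tau\in V_\tau$ with
\begin{equation}\label{eq:GM}
a(\phi_\tau,\psi)=\langle\psi,g\rangle,\qquad\psi\in V_\tau,
\end{equation}
and approximates $u=\cA\phi$ by $u_\tau:=\cA\phi_\tau$. Theorem \ref{thm:int} expresses $u_\tau$ and the coefficients of this linear system as integrals against $\mu$.

Let $\Pi_\tau$ be orthogonal projection from $V$ onto $V_\tau$, and let $e_\tau(\psi):=\|\psi-\Pi_\tau\psi\|_{-1}$. For $x\in\Omega$ put $g_x:=\chi_x\Phi(x-\cdot)$, where $\chi_x\in C_0^\infty(\R^n)$ equals $1$ near $O$ and $x\notin\supp\chi_x$. When $k^2\notin\Sigma$, let $\zeta_x$ be the solution of \eqref{eq:op} with data $g_x$. The following theorem contains \cite[Cor.~4.2]{source} and, with Theorem \ref{thm:ker}, gives \cite[Thm.~3.5, Cor.~4.4]{source}.

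\begin{theorem}\label{thm:GM}
Suppose that Assumption \ref{ass:T} holds and $k^2\notin\Sigma$. Let $(\tau_\ell)$ be a sequence of meshes whose widths tend to zero. Then the following are equivalent:
\begin{enumerate}
\item[(a)] for every $g\in H^1$, \eqref{eq:GM} is uniquely solvable on $\tau_\ell$ for large $\ell$, and $\phi_{\tau_\ell}\to\phi$ in $H^{-1}$;
\item[(b)] $e_{\tau_\ell}(\psi)\to0$ for every $\psi\in V$;
\item[(c)] $\ker T=W$;
\item[(d)] for every $v\in H^1$, the quasi-continuous representative $\tilde v$ vanishes $\mu$-a.e.\ on $\Gamma$ if and only if it vanishes quasi-everywhere on $\Gamma$.
\end{enumerate}
If they hold, there is $h_0\in(0,1]$ such that, for every mesh with $h_\tau\leq h_0$, \eqref{eq:GM} is uniquely solvable and
\begin{equation}\label{eq:qo}
\|\phi-\phi_\tau\|_{-1}\leq Ce_\tau(\phi),\qquad|u(x)-u_\tau(x)|\leq Ce_\tau(\phi)e_\tau(\zeta_x),\quad x\in\Omega.
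\end{equation}
Here $h_0$ and $C$ are independent of $\tau$, $g$ and $x$.
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Every $\psi\in V$ is the solution of \eqref{eq:op} for some data, namely $g=\chi\cA\psi$.

(b)$\Rightarrow$(c). By \eqref{eq:adj}, each $V_\tau$ annihilates $\ker T$. By (b), so does $V$. Hence $\ker T\subset W$.

(c)$\Rightarrow$(a) and \eqref{eq:qo}. The annihilator of $\{f\mu:f\in C(\Gamma)\}$ is $\ker T=W$, so this subspace is dense in $V$. For $f\in C(\Gamma)$, uniform continuity and the boundedness of $T^*$ give $e_\tau(f\mu)\to0$ as $h_\tau\to0$. Thus $\Pi_\tau\to I$ strongly on $V$, and $\Pi_\tau K\to K$ in norm because $K$ is compact. By Proposition \ref{prop:op}, $I+\Pi_\tau K$ has a uniformly bounded inverse for $h_\tau\leq h_0$, if $h_0$ is small enough.

As $V_\tau$ is closed under conjugation, the Galerkin conditions are $(I-\Pi_\tau)\phi_\tau=0$ and $\Pi_\tau(I+K)(\phi-\phi_\tau)=0$. These are the components in $V_\tau^\perp$ and $V_\tau$ of the single equation
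\[
(I+\Pi_\tau K)(\phi-\phi_\tau)=\phi-\Pi_\tau\phi.
\]
This proves unique solvability, the first bound in \eqref{eq:qo}, and (a). The second bound follows because, by (S1), the symmetry of $a$, and \eqref{eq:GM},
\[
u(x)-u_\tau(x)=\langle\phi-\phi_\tau,g_x\rangle=a(\zeta_x,\phi-\phi_\tau)=a(\phi-\phi_\tau,\zeta_x-\Pi_\tau\zeta_x).
\]

(c)$\Leftrightarrow$(d). Assumption \ref{ass:T} gives $\mu\leq C\operatorname{cap}$ on compact sets, and hence on open sets. So sets of zero capacity are $\mu$-null. Given $v\in H^1$, use (S4) to choose test functions converging to $v$ in $H^1$ and to $\tilde v$ quasi-everywhere. They converge to $\tilde v$ $\mu$-a.e.\ and to $Tv$ in $L^2(\mu)$, so $Tv=\tilde v$ $\mu$-a.e. By (S4) again, the two vanishing conditions in (d) are $v\in\ker T$ and $v\in W$.
\end{proof}

\subsection{Decay of the energy near $\Gamma$}

To obtain a rate we need some regularity of the solution. It is enough to bound the energy of $w$ near $\Gamma$, and this too follows from Lemma \ref{lem:key}.

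\begin{lemma}\label{lem:decay}
Suppose that \eqref{eq:sum} holds. There is $t\in(0,1)$, independent of $k$, with the following property. If $w\in W$ is supported in $\supp\chi$, and $-\Delta w=F$ in $\R^n\setminus\Gamma$ for some $F\in L^2(\R^n)$, then
\[
\int_{\{\delta\leq2h\}}|\nabla w|^2\leq Ch^{2t}\|F\|_0^2,\qquad0<h\leq1.
\]
\end{lemma}
\begin{proof}
Put $\rho:=\delta+h$. For $t\in(0,1)$ define the finite, non-negative quantities $X$ and $Y$ by
\[
X^2:=\int\rho^{-2t}|\nabla w|^2,\qquad Y^2:=\int\rho^{-2t-2}|w|^2.
\]
Since $w\in\ker T$, inequality \eqref{eq:key} holds for $w$ at every scale up to $h_*$. It therefore holds at all larger scales, because $\delta\leq h_*$ on $\supp w$. Using it at scale $r-h$, we get
\[
\int_{\{\rho\leq r\}}|w|^2\leq Cr^2\int_{\{\rho\leq mr\}}|\nabla w|^2,\qquad r>h.
\]
Multiply by $r^{-2t-3}$ and integrate over $r>h$. Tonelli's theorem gives $Y^2/(2+2t)\leq Cm^{2t}X^2/(2t)$, so
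\[
Y\leq C_1t^{-1/2}X,
\]
with $C_1$ independent of $t$, $h$, $w$ and $k$.

Now test the equation for $w$ with $\rho^{-2t}\bar w\in W$. Since $|\nabla\rho|\leq1$, and $\rho^{1-t}\leq2h_*$ on $\supp w$,
\begin{align*}
X^2&=\int\rho^{-2t}F\bar w+2t\int\rho^{-2t-1}\bar w\,\nabla\rho\cdot\nabla w\\
&\leq(2h_*\|F\|_0+2tX)Y\leq2h_*C_1t^{-1/2}\|F\|_0X+2C_1t^{1/2}X^2.
\end{align*}
Fix $t$ so small that $2C_1t^{1/2}\leq1/2$. Then $X\leq C\|F\|_0$. The lemma follows, since $\rho\leq3h$ where $\delta\leq2h$.
\end{proof}

\subsection{Convergence rates}

\begin{theorem}\label{thm:rate}
Suppose that \eqref{eq:sum} holds and $k^2\notin\Sigma$, and let $t$ be as in Lemma \ref{lem:decay}. There are $h_0\in(0,1]$ and $C>0$ such that, for every mesh with $h_\tau\leq h_0$, every $g\in H^2$ and every $x\in\Omega$, \eqref{eq:GM} is uniquely solvable and
\[
\|\phi-\phi_\tau\|_{-1}\leq Ch_\tau^t\|g\|_2,\qquad|u(x)-u_\tau(x)|\leq Ch_\tau^{2t}\|g\|_2\,\|\chi_x\Phi(x-\cdot)\|_2.
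\]
\end{theorem}
\begin{proof}
By Theorems \ref{thm:ker} and \ref{thm:GM}, it suffices to show that $e_\tau(\phi)\leq Ch^t\|g\|_2$ when $h:=h_\tau\leq1$. The same bound then applies to $\zeta_x$ and $g_x$. By \eqref{eq:adj}, $Z_\tau$ is the annihilator of $V_\tau$, so
\begin{equation}\label{eq:dual}
e_\tau(\psi)=\sup\{|\langle\psi,v\rangle|:v\in Z_\tau,\ \|v\|_1\leq1\},\qquad\psi\in V.
\end{equation}
Let $w$ and $F$ be as in \eqref{eq:w} and \eqref{eq:F}. They satisfy the hypotheses of Lemma \ref{lem:decay}, because $\phi$ vanishes off $\Gamma$. For $v\in Z_\tau$, that lemma, \eqref{eq:loc} and \eqref{eq:cut} give
\begin{equation}\label{eq:last}
|\langle\phi,v\rangle|=\bigg|\int_{\{\delta\leq2h\}}\big(\nabla w\cdot\nabla(\eta_hv)-F\eta_hv\big)\bigg|\leq C(h^t+h)\|F\|_0\|v\|_1\leq Ch^t\|g\|_2\|v\|_1.
\end{equation}
With \eqref{eq:dual}, this is the required bound.
\end{proof}

\begin{remark}[Comparison with known rates]
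The bounds of \cite[Thm.~4.17]{source} have the same form, with $g=-\ci\ui$ and with $\sum_jh_j^{t_j}$ in place of $h_\tau^t$. There $h_j$ bounds the mesh width on $\Gamma_j$, and the $t_j$ are unspecified positive exponents below certain positive thresholds. We may decrease $t$, and $h_\tau^t\leq\sum_jh_j^t$, so that result follows with $t_j=t$. Neither proof identifies the best exponent. Theorem \ref{thm:rate} also covers the Koch curve, sets $\Gamma_j$ that intersect, and the additional wavenumbers excluded in \cite[Thm.~4.17]{source} and discussed in \cite[Rem.~4.13]{source}.
\end{remark}

\begin{remark}[Sobolev regularity]
Although we have not needed fractional Sobolev spaces, the argument gives information about them. If $\psi\in V\cap H^s$, with $-1<s<0$, and $h=h_\tau\leq h_*$, then \eqref{eq:loc}, \eqref{eq:cut}, \eqref{eq:dual} and the inequality $\|\cdot\|_{-s}\leq\|\cdot\|_0^{1+s}\|\cdot\|_1^{-s}$ give
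\[
e_\tau(\psi)\leq Ch^{1+s}\|\psi\|_s.
\]
Applied on each $\Gamma_j$, this yields \cite[Prop.~4.16]{source}. So any further knowledge of the regularity of $\phi$ improves the rate just as it does there.

Also, let $h=2^{-i}$, $i=0,1,\ldots$, and suppose that $\hat v$ vanishes outside the shell $1\leq h(1+|\xi|^2)^{1/2}<2$. Then $\|v\|_0\leq h\|v\|_1$, so \eqref{eq:cut} and \eqref{eq:last} hold for $v$. Thus the part of $\phi$ with frequencies in this shell has $H^{-1}$ norm at most $Ch^t\|g\|_2$. Summing over $i$ shows that $\phi\in H^s$ for every $s<t-1$.
\end{remark}

\appendix
\section{Appendix}

\subsection{Measures and $d$-sets}

A compactly supported Radon measure $\nu$ is \emph{upper $d$-regular} if $\nu(B_r(x))\leq Cr^d$ for $x\in\supp\nu$ and $0<r\leq1$. With a larger $C$, the bound then holds for all $x\in\R^n$ and $r>0$. This is because $\nu$ is finite, and a ball meeting $\supp\nu$ lies in a ball of twice the radius centred on $\supp\nu$.

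Let $\cH^d$ denote Hausdorff measure. A non-empty compact set $\Lambda$ is a \emph{$d$-set} if $cr^d\leq\cH^d(\Lambda\cap B_r(x))\leq Cr^d$ for $x\in\Lambda$ and $0<r\leq1$. With a smaller $c$, the lower bound persists for $r\leq h_*$.

\subsection{Function spaces and potentials}

We use the norm $\|v\|_s^2=\int(1+|\xi|^2)^s|\hat v(\xi)|^2\rd\xi$, with the unitary Fourier transform. A function belongs to $\Hol(\Omega)$, or to $\Hol_0(\Omega)$, if its product with each element of $C_0^\infty(\R^n)$ belongs to $H^1(\Omega)$, or to $H_0^1(\Omega)$. The following standard facts are used above.

\begin{enumerate}
\item[(S1)] Convolution with $\Phi$, or with a fundamental solution of the Laplacian, is continuous from $H^{-1}_{\mathrm{comp}}(\R^n)$ to $\Hol(\R^n)$. For $\psi\in V$, the potential $\cA\psi$ satisfies $(\Delta+k^2)\cA\psi=-\psi$ and the radiation condition $\partial_ru-\ri ku=o(r^{(1-n)/2})$, uniformly as $r=|x|\to\infty$. It is smooth off $\Gamma$, and $\cA\psi(x)=\langle\psi,\chi_x\Phi(x-\cdot)\rangle$ for $x\in\Omega$. See \cite[Chs.~6, 7, 9]{McLean}.

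\item[(S2)] The scattering problem \eqref{eq:scat} with $\ui=0$ has only the zero solution. This is Rellich's uniqueness theorem, which needs no regularity of $\partial\Omega$; see, e.g., \cite[\S3]{CCCGHM} and \cite{CS}.

\item[(S3)] If $B$ is a ball of radius $r$, then, with $C$ depending only on $n$,
\[
|v(x)-v_B|\leq C\int_B\frac{|\nabla v(y)|}{|x-y|^{n-1}}\rd y,\qquad\int_B|v-v_B|^2\leq Cr^2\int_B|\nabla v|^2.
\]
The first inequality holds for smooth $v$ and all $x\in B$, and the second for $v\in H^1$. See \cite[Lem.~7.16, Eqn.~(7.45)]{GT}.

\item[(S4)] The capacity of a compact set $\Lambda$ is $\operatorname{cap}(\Lambda):=\inf\{\|v\|_1^2:v\in C_0^\infty(\R^n),\ v\geq1\mbox{ on }\Lambda\}$. It is extended to open sets from inside, and then to all sets from outside. \emph{Quasi-everywhere} means outside a set of zero capacity. If test functions converge to $v$ in $H^1$, a subsequence converges quasi-everywhere to the quasi-continuous representative $\tilde v$. Further, $v\in W$ if and only if $\tilde v=0$ quasi-everywhere on $\Gamma$. See \cite[Prop.~2.3.8, \S6.1, \S9.1]{AH}. These facts serve only to translate our results into the language of capacity. The proofs of convergence and of the rates do not use them.
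\end{enumerate}

\end{document}
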